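\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Rakhmanov's Theorem on the Real Line and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all measures on the real line for which the asymptotics of the
recurrence coefficients survive multiplication by every function uniformly
close to $1$. They are exactly the measures of the Denisov--Rakhmanov theorem.
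In particular, the direct analogue of Rakhmanov's theorem is false for every
measure with unbounded support. We then prove a Rakhmanov theorem for
$e^{-|x|^\alpha}\dd\sigma(x)$, where $\sigma$ satisfies Lebesgue's
differentiation theorem uniformly at a certain scale, and show that this scale
is sharp for $\alpha\ge1$.
\end{abstract}
\maketitle

\section{Introduction}

A central task in the theory of orthogonal polynomials is to read off the
asymptotics of the recurrence coefficients from the measure of orthogonality.
See \cite{Nevai86,Lub00,Totik05} for surveys, and \cite{LL,ST} for detailed
accounts of the case of unbounded support.

On a bounded interval very little has to be assumed. Rakhmanov \cite{Rak}
showed that the coefficients converge as soon as the density is positive almost
everywhere. M\'at\'e, Nevai and Totik simplified the proof \cite{MNT85} and
built on it a theory that compares a measure $\mu$ with its multiples $g\mu$ by
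measurable functions \cite{MNT87}. Denisov \cite{Den} allowed mass points
outside the interval, and Remling \cite{Rem} found the generalization to
arbitrary compact supports.

On the whole line, the corresponding result is Freud's conjecture \cite{Freud}
for the weights $|x|^\rho e^{-|x|^\alpha}$, proved by Lubinsky, Mhaskar and
Saff \cite{LMS}. It has been extended to wide classes of exponential weights
\cite{Totik94,LL}, but the extensions known to us all require the weight to
behave regularly near infinity. Rough factors are allowed in the relative
asymptotics of \cite{Lop,Bello}, which concern values at fixed points rather
than recurrence coefficients. For recent work on varying weights on a bounded
interval, see \cite{DY}.

This leaves the problem of finding a Rakhmanov theorem for the real line: is it
enough to know that the density is positive and has the right size? We know
this as a question of Nevai and Totik, although we have not traced its original
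wording. To our knowledge it has been open even for $g(x)e^{-x^2}$ with $g$
between two positive constants. We show that the answer is negative, whichever
reference measure is chosen, and we supply an additional hypothesis under which
the theorem is true.

Let us fix the notation. Throughout, $\mu$ is a positive Borel measure with
infinite support and finite moments, and $\mu'$ is the density of its
absolutely continuous part. We write $P_n$ and $p_n$ for the monic orthogonal
and the orthonormal polynomials. For $\mu$ on $\R$ they satisfy
\begin{equation}\label{eq:rec}
 xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},\qquad a_n=\|P_n\|/\|P_{n-1}\|,
\end{equation}
with norms in $L^2(\mu)$. We say that $\mu\in\mathcal R$ if $\supp\mu$ is
bounded, its non-isolated points form an interval $[b-2a,b+2a]$ with $a>0$, and
$\mu'>0$ a.e.\ on this interval. The Denisov--Rakhmanov theorem \cite{Den}
states that then
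\begin{equation}\label{eq:DR}
 a_n\to a,\qquad b_n\to b.
\end{equation}
For the weight $e^{-|x|^\alpha}$, $\alpha>0$, Freud's asymptotics read
\begin{equation}\label{eq:freud}
 \frac{a_n}{c_n}\to\frac12,\qquad \frac{b_n}{c_n}\to0,\qquad\text{where}\quad
 c_n=(\kappa n)^{1/\alpha},\quad
 \kappa=\frac{\sqrt\pi\,\Gamma(\alpha/2)}{\Gamma((\alpha+1)/2)}.
\end{equation}

Our first main result (Theorem~\ref{thm:converse}) is that, for any $\mu$ on
$\R$ and $0<\varepsilon<1$,
\begin{equation}\label{eq:main}
 \lim_{n\to\infty}\frac{a_n(g\mu)}{a_n(\mu)}\ \text{ exists whenever }
 |g-1|\le\varepsilon\qquad\Longleftrightarrow\qquad\mu\in\mathcal R .
\end{equation}
The same holds if we ask instead for positive limits of
$a_{n+1}(g\mu)/a_n(g\mu)$, and there is a version on the unit circle
(Theorem~\ref{thm:circle}). Note that \eqref{eq:DR} by itself does not force
any absolutely continuous part, see \cite{Totik92}. When the support is
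unbounded, the factor that destroys the asymptotics can be taken smooth.

The reason for this failure is that Rakhmanov's theorem has a hidden
hypothesis. On a bounded interval, Lebesgue's differentiation theorem makes
every measure look flat near most points, at the scale of the spacing of the
zeros. On the line the zeros move out to infinity, and this is no longer
automatic. For Freud weights the spacing at distance $R$ from the origin is of
order $R^{1-\alpha}$. Our second main result (Theorem~\ref{thm:freud}) gives
\eqref{eq:freud} for $e^{-|x|^\alpha}\dd\sigma(x)$ when positivity and flatness
at this scale hold uniformly. For $\alpha>1$ it covers, for instance, every
periodic measure $\sigma$ with $\sigma'>0$ a.e. The scale is sharp
(Theorem~\ref{thm:sharp}): for $\alpha\ge1$ and $g$ between two positive
constants,
\[
 g'(x)=o(|x|^{\alpha-1})\ \text{ implies \eqref{eq:freud} for }
 g(x)e^{-|x|^\alpha},\qquad g'(x)=O(|x|^{\alpha-1})\ \text{ does not.}
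\]

The proof of \eqref{eq:main} rests on an inequality for the second variation of
$\log a_n$, combined with the category argument from the classical proof of the
Vitali--Hahn--Saks theorem. For Theorem~\ref{thm:freud} we apply the
Cauchy--Schwarz inequality to a Bernstein--Szeg\H{o} type approximation, as is
done in \cite{Rak,MNT85}, and we use weighted polynomial approximation, as is
done in \cite{LMS}.

The paper is arranged in the following way. Section~\ref{s:var} contains the
variational formulas and an integral identity. In Section~\ref{s:ui} we show
that stable asymptotics force $\{p_n^2\}$ to be uniformly integrable, and in
Section~\ref{s:converse} we deduce the converse theorems. Section~\ref{s:freud}
treats Freud weights, and Section~\ref{s:sharp} the sharpness of the scale.

\section{Variation of the Norms}\label{s:var}

Here $\mu$ may live on $\R$ or on the unit circle. Let $\Pi_n$ be the
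orthogonal projection in $L^2(\mu)$ onto the polynomials of degree at most $n$,
with $\Pi_{-1}=0$, and put
\[
 T_n=I-\Pi_n-\Pi_{n-1}.
\]
Then $\|T_n\|\le1$, and $T_{n-1}-T_n$ is the projection onto the span of
$p_{n-1}$ and $p_n$. For a bounded real Borel function $h$ and real $s$, define
\[
 L_n(h)=\ip{hp_n,p_n},\qquad Q_n(h)=\ip{T_n(hp_n),hp_n},\qquad
 F_n(s)=\log\frac{\|P_n(e^{sh}\mu)\|^2_{L^2(e^{sh}\mu)}}{\|P_n(\mu)\|^2_{L^2(\mu)}} .
\]
We write $\Delta x_n=x_n-x_{n-1}$ for any sequence. On the real line
\eqref{eq:rec} gives
\begin{equation}\label{eq:DF}
 \Delta F_n(s)=2\log\frac{a_n(e^{sh}\mu)}{a_n(\mu)} .
\end{equation}

\begin{lem}\label{lem:var}
Let $|h|\le1$.
\begin{itemize}
\item[(i)] $|F_n(s)|\le|s|$ for real $s$.
\item[(ii)] $F_n$ extends holomorphically to $|s|<\pi/2$, and is bounded on
$|s|\le1$ by an absolute constant.
\item[(iii)] $F_n'(0)=L_n(h)$ and $F_n''(0)=Q_n(h)$.
\end{itemize}
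\end{lem}

\begin{proof}
(i) This holds because $P_n$ has the least norm among monic polynomials of
degree $n$.

(ii) If $|s|<\pi/2$, then $\re\ip{e^{sh}U,U}>0$ for every polynomial $U\ne0$.
Hence $D_n(s)=\det(\ip{e^{sh}p_j,p_k})_{j,k=0}^n$ does not vanish. There is
therefore a unique $U\in p_n+\operatorname{span}\{p_0,\dots,p_{n-1}\}$ with
$\ip{e^{sh}U,p_k}=0$ for $k<n$, and, with $D_{-1}=1$,
\[
 D_n(s)/D_{n-1}(s)=\ip{e^{sh}U,p_n}=\ip{e^{sh}U,U}.
\]
This function is holomorphic, has positive real part, and equals $e^{F_n(s)}$
for real $s$. Its logarithm extends $F_n$, with $F_n(0)=0$ and
$|\im F_n|<\pi/2$. The Borel--Carath\'eodory inequality gives the bound.

(iii) Expanding $D_n/D_{n-1}$ as a Schur complement, we get
\[
 e^{F_n(s)}=1+sL_n(h)+\tfrac12s^2\|hp_n\|^2-s^2\|\Pi_{n-1}(hp_n)\|^2+O(s^3).
\]
So $F_n'(0)=L_n(h)$ and
$F_n''(0)=\|hp_n\|^2-2\|\Pi_{n-1}(hp_n)\|^2-L_n(h)^2=Q_n(h)$.
\end{proof}

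We call $h$ \emph{neutral} if $\Delta L_n(h)\to0$ and $\Delta Q_n(h)\to0$.
Real multiples of a neutral function are neutral.

\begin{lem}\label{lem:neutral}\leavevmode
\begin{itemize}
\item[(i)] If $x_n$ is bounded and $\Delta^2x_n$ converges, then
$\Delta x_n\to0$.
\item[(ii)] If $\Delta^2F_n(s)$ converges for all real $s$ near $0$, then $h$
is neutral.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $\Delta x_n$ is bounded, the limit of $\Delta^2x_n$ is $0$. Hence
$x_{n+m}-x_n=m\Delta x_n+o(1)$ for each fixed $m$. This gives
$\limsup|\Delta x_n|\le2m^{-1}\sup|x_n|$, and $m$ is arbitrary.

(ii) We may assume $|h|\le1$. By (i) and Lemma~\ref{lem:var}(i),
$\Delta F_n(s)\to0$ for real $s$ near $0$. By Lemma~\ref{lem:var}(ii) and
Vitali's theorem, $\Delta F_n\to0$ locally uniformly in $|s|<1$. Now take the
first two derivatives at $0$.
\end{proof}

The next identity is known. For $\tau=i$ it is Simon's version of Carmona's
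formula \cite[Section~2]{Simon}, and for general $\tau$ see \cite{Lub10}. We
include a short proof.

\begin{lem}\label{lem:carmona}
Let $\mu$ be a measure on $\R$, $n\ge1$, and $\im\tau>0$. For every polynomial
$U$ of degree at most $2n-2$,
\begin{equation}\label{eq:carmona}
 \frac{\im\tau}{\pi}\int_\R\frac{U(x)\dd x}{|a_np_n(x)-\tau p_{n-1}(x)|^2}
 =\int U\dd\mu .
\end{equation}
\end{lem}

\begin{proof}
Put $\Phi=a_np_n-\tau p_{n-1}$ and $\Psi=a_np_n-\bar\tau p_{n-1}$. By
\eqref{eq:rec} and induction, $p_n$ and $p_{n-1}$ are coprime and $p_n/p_{n-1}$
maps the lower half-plane into itself. So the zeros of $\Phi$ lie in the open
upper half-plane, and those of $\Psi$ in the lower one. Write
$U=A\Psi+Bp_{n-1}$ with $\deg A\le n-2$ and $\deg B\le n-1$.

For $A\Psi$ both sides of \eqref{eq:carmona} vanish, the left one because
$\int_\R A/\Phi\dd x=0$. For $Bp_{n-1}$ the left side equals
\[
 \frac1{2\pi i}\int_\R\Big(\frac B\Phi-\frac B\Psi\Big)\dd x=\beta,
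 \qquad \beta=\lim_{x\to\infty}\frac{B(x)}{p_{n-1}(x)},
\]
since $B/\Phi$ and $B/\Psi$ are $\beta/x+O(x^{-2})$ at infinity and their
principal value integrals are $\pm i\pi\beta$. By orthogonality the right side
is also $\beta$.
\end{proof}

\section{Uniform Integrability}\label{s:ui}

In this section $\mu$ is a measure on $\R$, and $\sgn0=1$. We measure the
influence of a Borel set $E$ on $a_n$ by
\[
 \omega_n(E)=\sup\big\{|\Delta L_n(k)|+|\Delta Q_n(k)|:\
 k\text{ real and Borel},\ |k|\le1_E\big\}.
\]
The following lemma says that every set which carries a fixed part of
$p_n^2\dd\mu$ has a definite influence.

\begin{lem}\label{lem:key}
For every $n\ge1$ and every Borel set $E$,
\[
 \Big(\int_Ep_n^2\dd\mu\Big)^2\le2\omega_n(E)+4\omega_n(E)^{1/2}.
\]
\end{lem}

\begin{proof}
Write $\omega=\omega_n(E)$, $u=1_Ep_n$ and $v=1_Ep_{n-1}$. Evaluating
$\Delta L_n$ at the function $1_E\sgn(p_n^2-p_{n-1}^2)$ gives
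\[
 \int_E(|p_n|-|p_{n-1}|)^2\dd\mu\le\int_E|p_n^2-p_{n-1}^2|\dd\mu\le\omega .
\]
Therefore $k=1_E\sgn(p_np_{n-1})$ nearly exchanges the two polynomials on $E$:
\[
 \|kp_n-v\|\le\omega^{1/2},\qquad\|kp_{n-1}-u\|\le\omega^{1/2}.
\]
All the vectors involved have norm at most $1$, so
\begin{align*}
 \Delta Q_n(k)&\le\ip{T_nv,v}-\ip{T_{n-1}u,u}+4\omega^{1/2},\\
 \Delta Q_n(1_E)&=\ip{T_nu,u}-\ip{T_{n-1}v,v}.
\end{align*}
Both left sides are at least $-\omega$. Adding the two lines, we obtain
\[
 \ip{(T_{n-1}-T_n)u,u}+\ip{(T_{n-1}-T_n)v,v}\le2\omega+4\omega^{1/2}.
\]
The left side is at least $\ip{u,p_n}^2=(\int_Ep_n^2\dd\mu)^2$.
\end{proof}

\begin{prop}\label{pr:ui}\leavevmode
\begin{itemize}
\item[(i)] If every bounded real Borel function is neutral, then
$\sup_n\int_Ep_n^2\dd\mu\to0$ as $\mu(E)\to0$.
\item[(ii)] If every bounded real $C^\infty$ function is neutral, then
$\supp\mu$ is bounded.
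\end{itemize}
\end{prop}

\begin{proof}
(i) Let $X$ be the set of real Borel functions with $|h|\le1$, with the metric
of $L^1(\mu)$. It is complete, and $L_n$, $Q_n$ are continuous on it by
dominated convergence. Given $\eta>0$, the closed sets
\[
 X_N=\{h\in X:|\Delta L_n(h)|+|\Delta Q_n(h)|\le\eta\text{ for all }n\ge N\}
\]
cover $X$. By Baire's theorem, some $X_N$ contains a neighbourhood of some
$h_0$. Put $h_1=h_01_{\R\setminus E}$. If $\mu(E)$ is small enough, then $h_1$
and $h_1\pm k$ belong to $X_N$ whenever $|k|\le1_E$. Since
\begin{equation}\label{eq:polar}
\begin{split}
 2L_n(k)&=L_n(h_1+k)-L_n(h_1-k),\\
 2Q_n(k)&=Q_n(h_1+k)+Q_n(h_1-k)-2Q_n(h_1),
\end{split}
\end{equation}
we get $\omega_n(E)\le3\eta$ for $n\ge N$. Lemma~\ref{lem:key} applies to these
$n$. For each of the finitely many others, $\int_Ep_n^2\dd\mu\to0$ as
$\mu(E)\to0$.

\medskip

(ii) Repeat the argument with $X=\{h\in C^\infty(\R):-1\le h\le1\}$, a closed
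subset of the Fr\'echet space $C^\infty(\R)$. For large $R$, the neighbourhood
of $h_0$ contains every $h\in X$ that agrees with $h_0$ on $[1-R,R-1]$. Choose
such a function $h_1$ that vanishes on $E=\{|x|>R\}$. Then \eqref{eq:polar}
applies to all smooth $k$ with $|k|\le1_E$. As $E$ is open, these are dense in
$L^1(\mu)$ among the Borel functions with $|k|\le1_E$. So again
$\omega_n(E)\le3\eta$ for $n\ge N$. Taking $\eta$ small and then $R$ large, we
arrange that
\[
 \int_Ep_n^2\dd\mu\le\tfrac1{12}\qquad\text{for all }n.
\]
By \eqref{eq:rec} and the Cauchy--Schwarz inequality,
\[
 \|1_E\,xp_n\|\le\frac{a_{n+1}+|b_n|+a_n}{\sqrt{12}}\le\frac12\|xp_n\|,
\]
where $a_0=0$. Hence $\|xp_n\|\le R+\frac12\|xp_n\|$, so that
$a_n,|b_n|\le2R$. It follows that $\|xU\|\le6R\|U\|$ for every polynomial $U$.
Thus $\int x^{2m}\dd\mu\le(6R)^{2m}\mu(\R)$ for all $m$, and
$\supp\mu\subset[-6R,6R]$.
\end{proof}

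\section{Converse of Rakhmanov's Theorem}\label{s:converse}

\begin{thm}\label{thm:converse}
Let $\mu$ be a measure on $\R$ and $0<\varepsilon<1$. The following are
equivalent.
\begin{itemize}
\item[(i)] $\mu\in\mathcal R$.
\item[(ii)] $a_n(g\mu)/a_n(\mu)$ converges for every Borel function $g$ with
$|g-1|\le\varepsilon$.
\item[(iii)] $a_{n+1}(g\mu)/a_n(g\mu)$ converges to a limit in $(0,\infty)$ for
every Borel function $g$ with $|g-1|\le\varepsilon$.
\end{itemize}
If $\supp\mu$ is unbounded, then each of \textup{(ii)} and \textup{(iii)} fails
for some $g\in C^\infty(\R)$.
\end{thm}

\begin{rem}
The moment problem is not assumed to be determinate, and the limits may depend
on $g$. Suppose that the support is unbounded and $a_n(\mu)/d_n\to1$ for some
sequence $d_n$. The theorem gives a smooth $g$ with $|g-1|\le\varepsilon$ for
which $a_n(g\mu)/d_n$ diverges. So such asymptotics never follow from
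hypotheses that are insensitive to these factors, such as positivity almost
everywhere, two-sided bounds up to constants, or local integrability of
$\log\mu'$.
\end{rem}

\begin{proof}
If $\mu\in\mathcal R$, then $g\mu\in\mathcal R$ with the same interval, so
\eqref{eq:DR} gives (ii) and (iii).

Assume (ii) or (iii), let $|h|\le1$, and take $g=e^{sh}$ with $s$ real and
small. By \eqref{eq:DF}, condition (ii) says that the bounded sequence
$\Delta F_n(s)$ converges. Condition (iii), applied to $g$ and to $1$, shows
that $\Delta^2F_n(s)$ converges. In either case $h$ is neutral by
Lemma~\ref{lem:neutral}. Proposition~\ref{pr:ui}(ii) shows that $\supp\mu$ is
bounded. This step uses only smooth $g$, which proves the last assertion.

We may now take $h(x)=x$ on $\supp\mu$. By \eqref{eq:rec}, $L_n(h)=b_n$ and
$Q_n(h)=a_{n+1}^2-a_n^2$. Neutrality and Lemma~\ref{lem:neutral}(i) give
$\Delta b_n\to0$ and $\Delta a_n^2\to0$. Let $(a_n,b_n)\to(a,b)$ along a
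subsequence. Along it, $(a_{n+j},b_{n+j})\to(a,b)$ for every fixed $j$.
Computing moments from \eqref{eq:rec}, we see that $p_n^2\dd\mu$ and
$p_{n-1}^2\dd\mu$ converge weakly to the distribution $\nu$ of
$b+2a\cos\theta$, with $\theta$ uniform on $[0,\pi]$. Put $I=[b-2a,b+2a]$.

Suppose that $a=0$. By Proposition~\ref{pr:ui}(i), the integral of
$p_n^2\dd\mu$ over $\{0<|x-b|<\delta\}$ tends to $0$ with $\delta$, uniformly
in $n$. So $p_n(b)^2\mu(\{b\})\to1$ along the subsequence. This contradicts
Bessel's inequality $\sum_np_n(b)^2\mu(\{b\})\le1$. Hence $a>0$, and $\nu$ is
equivalent to Lebesgue measure on $I$.

For open $E$ we have $\nu(E)\le\sup_n\int_Ep_n^2\dd\mu$. By
Proposition~\ref{pr:ui}(i) and outer regularity, $\nu\ll\mu$. Therefore
$\mu'>0$ a.e.\ on $I$. On the other hand, let $E$ be a compact set disjoint
from $I$. The Cauchy--Schwarz inequality and \eqref{eq:carmona}, with $U=1$ and
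$\tau=i$, give
\[
 \Big(\int_E\sqrt{\mu'}\dd x\Big)^2\le
 \pi\mu(\R)\int_E(a_n^2p_n^2+p_{n-1}^2)\dd\mu ,
\]
and the right side tends to $0$ along the subsequence. So $\mu'=0$ a.e.\
outside $I$. (This last fact is a special case of a theorem of Last and Simon
\cite{LaSi}.)

Thus $I$ does not depend on the subsequence, and $(a_n,b_n)\to(a,b)$. By Weyl's
theorem on the essential spectrum, the non-isolated points of $\supp\mu$ form
the interval $I$. Hence $\mu\in\mathcal R$.
\end{proof}

On the unit circle, the Szeg\H{o} recurrence takes the place of
Lemma~\ref{lem:key}.

\begin{thm}\label{thm:circle}
Let $\mu$ be a measure on the unit circle and $0<\varepsilon<1$. The Verblunsky
coefficients of $g\mu$ tend to $0$ for every Borel function $g$ with
$|g-1|\le\varepsilon$ if and only if $\mu'>0$ a.e.
\end{thm}

\begin{proof}
The ``if'' part is Rakhmanov's theorem \cite{Rak}. For the converse, recall
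that
\[
 P_{n+1}=zP_n+P_{n+1}(0)P_n^*,\qquad\|P_{n+1}\|^2=(1-|P_{n+1}(0)|^2)\|P_n\|^2,
\]
where $P_n^*(z)=z^n\overline{P_n(1/\bar z)}$. The hypothesis says that
$P_n(0)\to0$ for each $g\mu$. Hence $\Delta F_n(s)\to0$ for small real $s$, and
every bounded real Borel function $h$ is neutral. Moreover,
\begin{equation}\label{eq:shift}
 \|p_{n+1}-zp_n\|\to0,\qquad\|p_{n+1}^*-p_n^*\|\to0 .
\end{equation}
The unit vector $p_n^*$ has degree at most $n$ and is orthogonal to
$z,\dots,z^n$. So
$\|\Pi_n(zu)\|^2=\|\Pi_{n-1}u\|^2+|\ip{zu,p_n^*}|^2$ for all $u\in L^2(\mu)$.
Use this for the indices $n$ and $n+1$, with $u=hp_n$. Together with
\eqref{eq:shift}, it yields
\[
 \Delta Q_{n+1}(h)=-2|\ip{hzp_n,p_n^*}|^2+o(1).
\]
Thus $zp_n\overline{p_n^*}\to0$ weakly in $L^1(\mu)$. By the
Vitali--Hahn--Saks theorem, the moduli $|p_n|^2$ of these functions are
uniformly integrable. Finally, \eqref{eq:shift} gives
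$\int z^j|p_n|^2\dd\mu\to0$ for $j\ge1$, so $|p_n|^2\dd\mu$ converges weakly to
$\mathrm d\theta/2\pi$. As before, it follows that $\mathrm d\theta\ll\mu$,
and so $\mu'>0$ a.e.
\end{proof}

\section{Rakhmanov's Theorem for Freud Weights}\label{s:freud}

Let $\sigma$ be a locally finite positive Borel measure on $\R$. We denote its
mean density and its local averages by
\[
 \gamma(R)=\frac{\sigma([-R,R])}{R},\qquad
 \sigma_\ell(x)=\frac{\sigma([j\ell,(j+1)\ell))}{\ell}\quad
 \text{for }j\ell\le x<(j+1)\ell,\ j\in\mathbb Z,
\]
and write $|E|$ for the Lebesgue measure of a set $E$.

\begin{thm}\label{thm:freud}
Let $\alpha>0$, and assume the following as $R\to\infty$.
\begin{itemize}
\item[(a)] $\gamma(2R)=O(\gamma(R))$.
\item[(b)] $\lim_{\delta\to0}\limsup_{R\to\infty}
R^{-1}|\{x\in[-R,R]:\sigma'(x)\le\delta\gamma(R)\}|=0$.
\item[(c)] There is $\ell=\ell(R)$ with $\ell/R\to0$ and
$\ell/R^{1-\alpha}\to\infty$ such that, for every $\delta>0$,
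\[
 |\{x\in[-R,R]:|\sigma_\ell(x)-\sigma'(x)|>\delta\gamma(R)\}|=o(R).
\]
\end{itemize}
Then the recurrence coefficients of $e^{-|x|^\alpha}\dd\sigma(x)$ satisfy
\eqref{eq:freud}.
\end{thm}

\begin{rem}
On a fixed interval, the analogue of (b) says that $\sigma'>0$ a.e., and the
analogue of (c), with $\ell\to0$, holds for every measure by Lebesgue's
theorem. The case $\mathrm d\sigma=|x|^\rho\dd x$, $\rho>-1$, is Freud's
conjecture.
\end{rem}

Let $V(x)=e^{-\kappa|x|^\alpha/2}$, so that $e^{-|c_nx|^\alpha}=V(x)^{2n}$. The
equilibrium measure of $V$ is the Ullman distribution on $[-1,1]$, whose
density is positive and continuous on $O=(-1,0)\cup(0,1)$, see
\cite[Section~IV.5]{ST}. We use two published facts about $V$. Below,
$\|\cdot\|_\infty$ is the maximum over $[-1,1]$.
\begin{itemize}
\item[(V1)] There is a positive continuous function $\phi$ on $\{|x|>1\}$, with
$\phi(x)/|x|^\alpha\to\kappa/2$ at infinity, such that
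$|U(x)|V(x)^n\le e^{-n\phi(x)}\|UV^n\|_\infty$ for $|x|>1$ and $\deg U\le n$.
See \cite{MS} and \cite[Sections~III.2 and~IV.5]{ST}.
\item[(V2)] Every continuous function that vanishes outside $O$ is the uniform
limit on $\R$ of a sequence $R_mV^m$, where $R_m$ are polynomials with
$\deg R_m\le m$. See \cite{Totik94} and \cite[Section~VI.1]{ST}.
\end{itemize}

We rescale by putting
\[
 \lambda_n(E)=\frac{\sigma(c_nE)}{\sigma([-c_n,c_n])},\qquad
 \mathrm d\mu_n=V^{2n}\dd\lambda_n,\qquad g_n=\lambda_n',\qquad
 \ell_n=\frac{\ell(c_n)}{c_n}.
\]
The recurrence coefficients of $\mu_n$ are $a_j/c_n$ and $b_j/c_n$. Call the
intervals $[j\ell_n,(j+1)\ell_n)$ cells, and let $G_n=\lambda_n(J)/|J|$ on each
cell $J$. For large $n$, condition (a) gives
\begin{equation}\label{eq:growth}
 \lambda_n([-t,t])\le Ct^D,\qquad t\ge1,
\end{equation}
with $C$, $D$ independent of $n$. Conditions (b) and (c) give
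\begin{gather}
 \label{eq:pos}
 \lim_{\delta\to0}\limsup_{n\to\infty}|\{x\in[-1,1]:g_n(x)\le\delta\}|=0,\\
 \label{eq:flat}
 \ell_n\to0,\qquad n\ell_n\to\infty,\qquad
 G_n-g_n\to0\ \text{ in measure on }[-1,1].
\end{gather}

\begin{lem}\label{lem:tail}
Let $U_n$ be real polynomials with $\deg U_n\le n$. If $\|U_nV^n\|_\infty$ or
$\int U_n^2\dd\mu_n$ is bounded, then
$\int_{|x|>t}x^2U_n^2\dd\mu_n\to0$ for every $t>1$.
\end{lem}

\begin{proof}
By (V1) and \eqref{eq:growth}, the integral is at most
$C'e^{-cn}\|U_nV^n\|_\infty^2$, with $C',c>0$ depending on $t$. So it suffices
to show that $\int U_n^2\dd\mu_n\le1$ implies $\|U_nV^n\|_\infty\le e^{o(n)}$.

We use the Remez inequality \cite[Section~5.1]{BE}: if $E\subset[-1,1]$ and
$|E|\ge2-s$, where $0<s\le1$, then
$\|W\|_\infty\le e^{C_0\sqrt s\deg W}\sup_E|W|$ for every polynomial $W\ne0$,
with $C_0$ absolute. Fix $\eta>0$. Choose a polynomial $S$ with
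$e^{-\eta}\le S/V\le e^\eta$ on $[-1,1]$, and then $s$ with
$C_0\sqrt s\,(1+\deg S)\le\eta$. By \eqref{eq:pos} and Chebyshev's inequality,
there is $\delta>0$ such that, for large $n$, both $g_n>\delta$ and
$U_n^2V^{2n}g_n\le2/s$ hold on a set $E\subset[-1,1]$ with $|E|\ge2-s$. Taking
$W=U_nS^n$, we get
$\|U_nV^n\|_\infty\le e^{3\eta n}(2/(s\delta))^{1/2}$.
\end{proof}

Let $q_n$ and $q_{n-1}$ be the orthonormal polynomials of $\mu_n$ of degrees
$n$ and $n-1$. By Lemma~\ref{lem:tail}, every subsequence has a further
subsequence along which
\[
 q_{n-i}\,q_{n-j}\dd\mu_n\to\mathrm d\nu_{ij},\qquad i,j\in\{0,1\},
\]
weakly and with convergence of the first moments. We fix such a subsequence.
The limits are supported in $[-1,1]$, both $\nu_{00}$ and $\nu_{11}$ are
probability measures, and $2|\nu_{01}|\le\nu_{00}+\nu_{11}$. Also,
\begin{equation}\label{eq:ab}
 a:=\lim\frac{a_n}{c_n}=\int x\dd\nu_{01},\qquad
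 b:=\lim\frac{b_{n-1}}{c_n}=\int x\dd\nu_{11}.
\end{equation}

\begin{lem}\label{lem:lower}
For a.e.\ $x\in(-1,1)$ and all $\tau\in\C$,
\[
 H_x(\tau):=a^2\nu_{00}'(x)-2a\,\nu_{01}'(x)\re\tau+\nu_{11}'(x)|\tau|^2
 -\frac{\im\tau}\pi\ge0 .
\]
\end{lem}

\begin{proof}
By continuity in $\tau$, it is enough to prove the inequality a.e.\ for each
fixed $\tau$. Put $\Phi_n=(a_n/c_n)q_n-\tau q_{n-1}$. The measures
$|\Phi_n|^2\dd\mu_n$ converge weakly to
$\nu=a^2\nu_{00}-2a(\re\tau)\nu_{01}+|\tau|^2\nu_{11}$. In particular
$\nu\ge0$, which settles the case $\im\tau\le0$. For $\im\tau>0$ we will show
that
\begin{equation}\label{eq:goal}
 \int f^2\dd\nu\ge\frac{\im\tau}\pi\int f^2\dd x
\end{equation}
for every continuous $f\ge0$ with compact support in $O$. To do so, we
construct polynomials $U_n$ for which $U_nV^n$ imitates $f/\sqrt{g_n}$.

Choose $0<t<1$ with $\supp f\subset(-t,t)$, and put
$m=\lfloor t^\alpha n\rfloor$ and $t_n=(m/n)^{1/\alpha}$. Then $t_n\to t$ and
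$V(x)^n=V(x/t_n)^m$. Applying (V2) to $f(t\,\cdot)$, we obtain real polynomials
$W_n(x)=R_m(x/t_n)$ of degree at most $t^\alpha n$ with $W_nV^n\to f$ uniformly
on $\R$.

Next, fix $0<\eta<1/2$ and define, on each cell $J$,
\[
 \psi_n(x)=(G_n(x)+\eta)^{-1/2}
 \min\Big\{1,\frac{\dist(x,\partial J)}{\eta\ell_n}\Big\}.
\]
This function is bounded by $\eta^{-1/2}$ and has Lipschitz constant at most
$\eta^{-3/2}/\ell_n$. By Jackson's theorem and \eqref{eq:flat}, there are real
polynomials $S_n$ of degree at most $\sqrt{n/\ell_n}=o(n)$ with
$S_n-\psi_n\to0$ uniformly on $[-2,2]$. Then $U_n=W_nS_n$ has degree at most
$n-1$ for large $n$, and
\[
 U_nV^n=f\psi_n+o(1)\qquad\text{uniformly on }[-2,2].
\]
Since $\int_J\psi_n^2\dd\lambda_n\le|J|$ for every cell,
Lemma~\ref{lem:tail} and \eqref{eq:growth} give
\begin{equation}\label{eq:upper}
 \int U_n^2\dd\mu_n\le\sum_J|J|\sup_Jf^2+o(1)=\int f^2\dd x+o(1).
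\end{equation}
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:carmona} for $\mu_n$,
\begin{equation}\label{eq:CS}
\begin{split}
 \Big(\int f|U_n|V^n\sqrt{g_n}\dd x\Big)^2
 &\le\int\frac{U_n^2}{|\Phi_n|^2}\dd x\int f^2|\Phi_n|^2V^{2n}g_n\dd x\\
 &\le\frac\pi{\im\tau}\int U_n^2\dd\mu_n\int f^2|\Phi_n|^2\dd\mu_n .
\end{split}
\end{equation}
As $\int_{-1}^1g_n\dd x\le1$, the integral on the left is
$\int f^2\psi_n\sqrt{g_n}\dd x+o(1)$. We have
$\psi_n^2g_n\ge(1+2\sqrt\eta)^{-1}$ at every point where
\[
 \dist(x,\partial J)\ge\eta\ell_n,\qquad g_n>\sqrt\eta,\qquad G_n\le g_n+\eta .
\]
By \eqref{eq:pos} and \eqref{eq:flat}, the measure of the rest of $[-1,1]$
tends to $0$ when we let $n\to\infty$ and then $\eta\to0$. In this limit
\eqref{eq:upper} and \eqref{eq:CS} yield
\[
 \Big(\int f^2\dd x\Big)^2\le\frac\pi{\im\tau}\int f^2\dd x\int f^2\dd\nu,
\]
which gives \eqref{eq:goal}.
\end{proof}

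\begin{proof}[Proof of Theorem~\ref{thm:freud}]
Since $c_n/c_{n-1}\to1$, it suffices to show that $a=1/2$ and $b=0$ in
\eqref{eq:ab}. First, $a>0$, since otherwise $H_x(it)<0$ for small $t>0$. For
$\tau_x=a(x+i\sqrt{1-x^2})$ we have
\[
 H_x(\tau_x)=a^2(\nu_{00}'-2x\nu_{01}'+\nu_{11}')(x)-\frac a\pi\sqrt{1-x^2}.
\]
The measure $\nu_{00}-2x\nu_{01}+\nu_{11}$ is nonnegative, and its total mass
is $2-2a$ by \eqref{eq:ab}. Hence Lemma~\ref{lem:lower} gives
\[
 0\le\int_{-1}^1H_x(\tau_x)\dd x\le a^2(2-2a)-\frac a2=-\frac a2(2a-1)^2 .
\]
So $a=1/2$, and $H_x(\tau_x)=0$ for a.e.\ $x$. Thus $\tau_x$ minimizes $H_x$.
Differentiating in $\im\tau$, we find
$\nu_{11}'(x)=1/(\pi\sqrt{1-x^2})$. This density already has mass $1$, so
$\nu_{11}$ has no singular part, and $b=0$.
\end{proof}

\begin{cor}\label{cor:examples}
The asymptotics \eqref{eq:freud} hold for $e^{-|x|^\alpha}\dd\sigma(x)$ in each
of the following cases.
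\begin{itemize}
\item[(i)] $\alpha>1$, and $\sigma$ is periodic with $\sigma'>0$ a.e.
\item[(ii)] $\alpha>0$, and $\mathrm d\sigma=g\dd x$, where $g\in C^1(\R)$ lies
between two positive constants and $g'(x)=o(|x|^{\alpha-1})$ as $|x|\to\infty$.
\end{itemize}
\end{cor}

\begin{proof}
In both cases $\gamma(R)$ lies between two positive constants for large $R$,
and (a), (b) are clear. For (i), take $\ell=R^{(1-\alpha)/2}$, which tends to
$0$. The supremum of $|\sigma(J)/\ell-\sigma'(x)|$ over the intervals $J\ni x$
of length $\ell$ is periodic in $x$, and tends to $0$ a.e.\ by Lebesgue's
theorem. This gives (c).

For (ii), put
$\epsilon(R)=R^{-\alpha}+\sup_{|x|\ge\sqrt R}|x|^{1-\alpha}|g'(x)|$ and
$\ell=R^{1-\alpha}\epsilon(R)^{-1/2}$. For each fixed $\eta>0$ we have
$\sigma_\ell-g=O(\epsilon(R)^{1/2})$ uniformly on $\eta R\le|x|\le R$, and (c)
follows.
\end{proof}

\section{Sharpness of the Scale}\label{s:sharp}

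The factor in Theorem~\ref{thm:converse} comes from a category argument. For
Freud weights we can construct it with control on its derivative. This shows
that $o$ cannot be replaced by $O$ in Corollary~\ref{cor:examples}(ii).

\begin{thm}\label{thm:sharp}
Let $\alpha\ge1$ and $0<\varepsilon<1$. There is an even function
$g\in C^\infty(\R)$ with
\[
 |g(x)-1|\le\varepsilon,\qquad|g'(x)|\le\varepsilon|x|^{\alpha-1},
\]
such that for the weight $g(x)e^{-|x|^\alpha}$ both $a_n/n^{1/\alpha}$ and
$a_{n+1}/a_n$ diverge.
\end{thm}

\begin{rem}
The measure $g\dd x$ satisfies (a) and (b), and it satisfies the estimate in
(c) for every $\ell=o(R^{1-\alpha})$. So $R^{1-\alpha}$ cannot be replaced in
Theorem~\ref{thm:freud} by any function of smaller order.
\end{rem}

\begin{proof}
Let $w(x)=e^{-|x|^\alpha}$. In this proof $p_n$, $a_n$, $L_n$, $F_n$ and
$\|\cdot\|$ refer to $w\dd x$, and we put $v_n=(p_n^2-p_{n-1}^2)w$. Then
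$b_n=0$, the function $v_n$ is even, and $\Delta L_n(h)=\int hv_n\dd x$. By
\eqref{eq:freud} and \eqref{eq:rec}, the images of $p_n^2w\dd x$ under
$x\mapsto x/c_n$ converge to the arcsine distribution on $[-1,1]$, together
with all their moments.

We first bound $v_n'$. Let $r=-w'/w=\alpha|x|^{\alpha-1}\sgn x$. Integration by
parts gives $\ip{p_n',p_k}=\ip{rp_n,p_k}$ for $k<n$, so $\|p_n'\|\le\|rp_n\|$.
Hence $\int|(p_n^2w)'|\dd x\le3\|rp_n\|$, and the convergence of moments gives
\begin{equation}\label{eq:vprime}
 \int|v_n'|\dd x\le Cc_n^{\alpha-1}.
\end{equation}

Next we bound $v_n$ from below. At each point, write
$p_{n\pm1}=\epsilon_\pm p_n+e_\pm$, with $\epsilon_\pm\in\{-1,1\}$ and
$|e_\pm|=\big||p_{n\pm1}|-|p_n|\big|$. By \eqref{eq:rec},
\[
 (x-\epsilon_+a_{n+1}-\epsilon_-a_n)p_n=a_{n+1}e_++a_ne_- .
\]
On the set $c_n/4\le|x|\le c_n/2$, the bracket has modulus at least
$(1/4-o(1))c_n$. So on this set, for large $n$,
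\[
 p_n^2w\le9(|e_+|+|e_-|)^2w\le18(|v_{n+1}|+|v_n|).
\]
The integral of the left side over the set has a positive limit. Hence there is
$\theta>0$ such that, for infinitely many $n$,
\begin{equation}\label{eq:vlow}
 \int_{E_n}|v_n|\dd x\ge4\theta,\qquad E_n=\{c_n/5\le|x|\le c_n/2\}.
\end{equation}

For such $n$, let $k_n$ be the convolution of $1_{E_n}\sgn v_n$ with a standard
even mollifier supported in $[-t_n,t_n]$, where
$t_n=\theta C^{-1}c_n^{1-\alpha}$. Then $k_n$ is even and smooth, $|k_n|\le1$,
and $k_n'=O(c_n^{\alpha-1})$. For large $n$ it is supported in
$\{c_n/6\le|x|\le c_n\}$. By \eqref{eq:vprime} and \eqref{eq:vlow},
\[
 \int k_nv_n\dd x\ge4\theta-t_n\int|v_n'|\dd x\ge3\theta .
\]
The arcsine distribution has no atom at $0$, so
$\int_{-R}^R|v_n|\dd x\to0$ for every fixed $R$. We can therefore choose
$n_1<n_2<\dots$ among these indices with $c_{n_{j+1}}>6c_{n_j}$ and
\[
 \int_{|x|\le c_{n_j}}|v_{n_{j+1}}|\dd x\le\theta,\qquad
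 \int_{|x|\ge c_{n_{j+1}}/6}|v_{n_j}|\dd x\le\theta .
\]
The functions $k_{n_j}$ have disjoint supports. Their sum $h$ is even and
smooth, and
\[
 |h|\le1,\qquad|h'(x)|\le C'|x|^{\alpha-1},\qquad\Delta L_{n_j}(h)\ge\theta .
\]

By Lemma~\ref{lem:var}, $\Delta F_n(s)=s\Delta L_n(h)+O(s^2)$ uniformly in $n$.
So for every sufficiently small $s>0$, the function $g=e^{sh}$ obeys the stated
bounds and $\Delta F_n(s)\not\to0$. By Lemmas~\ref{lem:var}(i)
and~\ref{lem:neutral}(i), the bounded sequence $\Delta^2F_n(s)$ diverges, and
hence so does $\Delta F_n(s)$. The theorem now follows from \eqref{eq:DF} and
from \eqref{eq:freud} for $w$.
\end{proof}

\end{document}
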